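\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\vphi}{\varphi}
\newcommand{\bx}{\mathbf x}
\newcommand{\fG}{\mathfrak G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\go}{\mathring g}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Lip}{Lip}
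\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Point particles in nonlinear distributional geometry:
the geodesic principle for self-gravitating bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that small self-gravitating bodies in general relativity move on
geodesics, assuming neither $C^1$-convergence of the metrics nor an asymptotic
expansion. We consider spacetimes which are vacuum outside shrinking
neighborhoods of a timelike Lipschitz curve and which converge smoothly, at no
prescribed rate, away from it. If they satisfy the dominant energy condition and
are bounded in some H\"older norm, the curve is a geodesic. The H\"older bound
can be replaced by a scale invariant smallness condition. In this form the
result extends to black holes and other compact objects of positive mass, with
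no hypothesis on their interior. After smoothing and division by the mass, the
Einstein tensors subconverge to the energy-momentum distribution of a point
particle.
\end{abstract}

\section{Introduction}\label{intro}

In a linear field theory, concentrated sources are described by distributions.
In general relativity this works only to a limited extent. Geroch and Traschen
\cite{GT} singled out a natural class of metrics whose curvature is a
distribution, and showed that it contains shells of matter but neither strings
nor point particles. The algebras of generalized tensor fields of Grosser,
Kunzinger, Steinbauer and Vickers \cite{GKSV} (see also \cite{NV}) were designed
to go further. There a singular spacetime is represented by a family of smooth
metrics, and one asks whether the Einstein tensors have a distributional limit.
For conical strings they do \cite{CVW}. For point particles the question leads
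to the problem of motion, which goes back to Einstein, Grommer, Infeld and
Hoffmann \cite{EGr,EIH}: if a family of bodies shrinks to a curve, do the field
equations force this curve to be a geodesic?

Two kinds of general theorems are available. The first rests on an energy
condition. Geroch and Jang \cite{GJ} treated test matter on a fixed spacetime.
Ehlers and Geroch \cite{EG} allowed the body to gravitate, provided that the
metrics converge in $C^1$ across the curve; see also \cite{GWe}. For a body of
mass $m$ and radius $\eps$ this amounts to $m=o(\eps^2)$, so that the body's own
field is negligible and only the conservation law for the matter is needed.
The second kind of theorem covers strong fields, including black holes, but
postulates the form of the metric. Gralla and Wald \cite{GrW} assume that it is
a smooth function of time, of the angles, of the distance $r$ to the curve and
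of $\eps/r$. Hintz \cite{H1} assumes a polyhomogeneous version of this ansatz.
It follows from the ansatz that the body is stationary on its own time scale.
There are also existence theorems, which produce solitons \cite{Stuart,Yang} and
Kerr black holes \cite{H3} moving along a given geodesic.

In this paper we prove the geodesic principle without $C^1$-convergence and
without an ansatz. We assume that the spacetimes are vacuum away from the bodies
and converge smoothly away from the curve. Near the curve we assume only a
scale invariant bound on the oscillation of the metrics, which involves no
derivatives and is implied by any uniform H\"older bound. The bodies may consist
of any number of pieces in arbitrarily rapid internal motion, and their mass
may be arbitrarily small compared with their size and with the other
perturbations present (Theorem \ref{matter}). A companion result treats compact
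objects, about whose interior nothing is assumed (Theorem \ref{holes}). It
applies to the families of \cite{GrW} with positive mass and to those of
\cite{H3}.

Some hypothesis on the exterior is to be expected, since a body can propel
itself by gravitational radiation \cite{BP,GWe}. The theorem of \cite{EG} needs
no such hypothesis and is therefore not contained in ours. We do not know
whether our bound on the oscillation can be weakened to uniform convergence.

The paper is arranged as follows. Section \ref{notation} fixes notation. In
Section \ref{sources} we state the results and reduce them to a single theorem.
Section \ref{preview} explains the ideas of its proof and their origins. The
proof occupies Section \ref{kin}, which constructs a gauge and establishes an
a priori estimate, and Section \ref{dyn}, which contains the asymptotic
analysis. In Section \ref{assoc} we identify the distributional limit of the
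Einstein tensor. The appendices deal with functions of Dini mean oscillation and
with measures supported on curves.

\section{Notation}\label{notation}

Throughout, $(M,g)$ is a smooth four-dimensional Lorentzian manifold,
$\eta=\mathrm{diag}(-1,1,1,1)$, and $G(g)$ is the Einstein tensor with upper
indices. Points of $\R^4$ are written $x=(t,\bx)$. In a chart, $|\cdot|$ is the
Euclidean norm of the components, a dot denotes the sum of the products of
corresponding components, and integrals are taken with respect to Lebesgue
measure. We write $L$ for the linearization of $G$ at $\eta$, and
$(\Div h)_b=\sum_a\pa_ah_{ab}$ for the \emph{Euclidean} divergence. We use the
torus and the cylinders
\[
\T=(\R/32\mathbb Z)^4,\qquad Z(a)=\{|t|<a,\ |\bx|<2a\}.
\]
The Fourier multiplier on $\T$ with symbol $a(\xi)$ is denoted by $a(D)$.

For a bounded function or tensor field $f$ on an open set $U\subseteq\R^4$ put
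\begin{align*}
\osc(f;x,r)&=\inf_{c}\Big(\frac1{|B_r|}\int_{B_r(x)}|f-c|^2\Big)^{1/2},\\
\|f\|_{*,U}&=\|f\|_\infty+\sup_{x\in U}
\int_0^{\min(1,\dist(x,\pa U))}\osc(f;x,r)\,\frac{dr}r .
\end{align*}
For functions on $\T$, regarded as periodic functions on $\R^4$, we write
$\|f\|_*$. This norm does not increase when $f$ is restricted, or when it is
replaced by $f(\rho\,\cdot)$ with $\rho\le1$. For $0<\alpha\le1$ the definition
gives
\begin{equation}\label{holder}
\|f\|_{*,U}\le C_\alpha\|f\|_{C^{0,\alpha}},\qquad
\|f\|_{*,U}\le\|f\|_\infty\Big(2+\log_+\frac{\|\pa f\|_\infty}{\|f\|_\infty}\Big).
\end{equation}
Further properties are proved in Appendix \ref{appA}.

\section{Concentrated sources}\label{sources}

We do not assume that the limit curve is smooth, so the absence of kinks will be
part of the conclusion.

\begin{definition}
Let $\gamma\subseteq M$ be closed and $p\in\gamma$. A chart $U$ centered at $p$
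is \emph{adapted, with speed $v\in[0,1)$}, if $g(0)=\eta$ and $\gamma\cap U$ is
the graph $\bx=z(t)$ of a function on an open interval with $\Lip(z)\le v$. We
call $\gamma$ a \emph{worldline} if there is an adapted chart at each of its
points.
\end{definition}

\begin{definition}\label{conc}
A sequence $(g_k)$ of smooth Lorentzian metrics on $M$ \emph{concentrates on}
the worldline $\gamma$ if
\begin{itemize}
\item[(i)] $g_k\to g$ in $C^\infty_{\rm loc}(M\setminus\gamma)$;
\item[(ii)] on each compact subset of $M\setminus\gamma$ we have $G(g_k)=0$ for
large $k$;
\item[(iii)] on each open set meeting $\gamma$ we have $G(g_k)\not\equiv0$ for
large $k$.
\end{itemize}
\end{definition}

Our first result concerns material bodies.

\begin{theorem}\label{matter}
For every $v<1$ there is $\de>0$ with the following property. Let $(g_k)$
concentrate on $\gamma$ and satisfy the dominant energy condition. Suppose that
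$\|g_k-g\|_{*,U}\le\de$ for large $k$, in an adapted chart $U$ at $p$ with speed
$v$. Then, near $p$, $\gamma$ is a smooth timelike geodesic of $g$.
\end{theorem}

\begin{corollary}
Let $(g_k)$ concentrate on $\gamma$ and satisfy the dominant energy condition.
Then $\gamma$ is a geodesic if, locally, one of the following holds:
\begin{itemize}
\item[(i)] $(g_k)$ is bounded in $C^{0,\alpha}$ for some $\alpha>0$;
\item[(ii)] $\|g_k-g\|_\infty\log(2+\|\pa g_k\|_\infty)\to0$.
\end{itemize}
\end{corollary}
\begin{proof}
In case (i), $g_k\to g$ in $C^{0,\alpha/2}$ by compactness. In both cases
$\|g_k-g\|_{*,U}\to0$ for small $U$, by \eqref{holder}.
\end{proof}

Condition (ii) holds along any sequence taken from a net $(g_\eps)$ which is
moderate in the sense of Colombeau and satisfies $g_\eps-g=o(1/|\log\eps|)$.

For compact objects we use only the exterior. Let $U=I\times\{|\bx|<r_0\}$, with
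$I$ a bounded interval and $r_0\le1$, be a chart in which $\gamma$ is the
$t$-axis and $g=\eta$ along $\gamma$. Fermi coordinates provide such a chart for
any smooth timelike curve. Fix a smooth function $\vartheta$ which vanishes near
$(-\infty,1]$ and equals $1$ on $[2,\infty)$. Given a metric $g_k$ on
$U\cap\{|\bx|>\eps_k\}$, we define its field $f_k$ and its ADM integral $M_k$ by
\begin{align*}
f_k&=\vartheta(|\bx|/\eps_k)\,(g_k-g),\\
M_k(t)&=\frac1{16\pi}\int_{\{t\}\times\{|\bx|=2\eps_k\}}\ \sum_{i,j=1}^3
\big(\pa_j(f_k)_{ij}-\pa_i(f_k)_{jj}\big)\frac{x^i}{|\bx|}\,dS .
\end{align*}

\begin{theorem}\label{holes}
For every $K\ge1$ there is $\de>0$ with the following property. Let
$\eps_k\to0$, and let $g_k$ be smooth vacuum metrics on $U\cap\{|\bx|>\eps_k\}$
which converge to $g$ in $C^\infty_{\rm loc}(U\setminus\gamma)$ and satisfy
$\|f_k\|_{*,U}\le\de$. Suppose that there are numbers $N$ and
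$m_k\in[\eps_k^N,\de\eps_k]$ such that
\begin{equation}\label{collar}
M_k\ge m_k\ \text{ on }I,\qquad
|\pa^nf_k|\le Km_k\eps_k^{-1-n}\ \text{ for }|\bx|\le2\eps_k,\ n=0,1,2.
\end{equation}
Then $\gamma\cap U$ is a geodesic of $g$.
\end{theorem}

\begin{remark}
Condition \eqref{collar} says that at one radius the field is no larger than a
fixed multiple of that of its mass. By Lemma \ref{shells}, the bound on
$\|f_k\|_{*,U}$ holds if
\[
|f_k|+r|\pa f_k|\le\de'\big((\eps_k/r)^b+r^b\big),\qquad r=|\bx|,
\]
for some $b>0$ and a small $\de'=\de'(b,\de)$. The families of \cite{GrW} with
positive mass and those of \cite{H3} depend on a parameter $\ell\to0$. They
satisfy $|\pa^n(g_\ell-g)|\le C\ell r^{-1-n}$, and their ADM integral at radius
$2R\ell$ is at least $c\ell$ for large $R$ and small $\ell$. So Theorem
\ref{holes} applies to them with $\eps=R\ell$ and $R$ large; note that $K$ does
not depend on $R$.
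\end{remark}

Both theorems follow from a statement in which the energy condition is required
only in the mean.

\begin{theorem}\label{main}
For $K\ge1$ and $v<1$ there is $\de>0$ with the following property. Let $(g_k)$
concentrate on $\gamma$, let $U$ be an adapted chart at $p$ with speed $v$, and
let $\|g_k-g\|_{*,U}\le\de$. Suppose that there are constants $C_*,\theta>0$ and
$\tau_k\ge0$ such that
\begin{equation}\label{mean}
\int w\,\big(|G(g_k)|-KG^{00}(g_k)\big)\le
\Lip(w)\,\min\{C_*(\diam\supp w)^3,\tau_k\}
\end{equation}
for all Lipschitz $w\ge0$ with compact support in $U$, where
$\tau_k=O\big((\int_V|G(g_k)|)^{1+\theta}\big)$ for every neighborhood
$V\Subset U$ of $p$. Then, near $p$, $\gamma$ is a smooth timelike geodesic of
$g$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{matter}]
In an orthonormal frame the dominant energy condition gives
$|G^{ab}|\le G^{00}$. Hence $|G(g_k)|\le5G^{00}(g_k)$ in the coordinate frame,
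once $U$ and $\de$ are small. This is \eqref{mean} with $K=5$ and $\tau_k=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{holes}]
The metric $g$ is vacuum by continuity. So $G_k:=G(g+f_k)$ is supported in
$\{|\bx|\le2\eps_k\}$. There $g-\eta=O(\eps_k)$, and \eqref{collar} together
with $m_k\le\de\eps_k$ gives
\[
|G_k-Lf_k|\le(CK\de+o(1))\,Km_k\eps_k^{-3}.
\]
Since $(Lf)^{00}=\frac12\sum_{i,j}(\pa_i\pa_jf_{ij}-\pa_i^2f_{jj})$, we have
$\int(Lf_k)^{00}d\bx=8\pi M_k(t)$. For small $\de$ and large $k$ it follows
that
\[
\int G_k^{00}\,d\bx\ge m_k\quad\text{for all }t,\qquad |G_k|\le CKm_k\eps_k^{-3}.
\]
In particular, $(g+f_k)$ concentrates on $\gamma\cap U$. Moreover,
$F=|G_k|-K'G_k^{00}$ has nonpositive integral over each slice, where $K'$ is a
universal multiple of $K$. Let $w\ge0$ have support of diameter $d$. With $C$
now depending on $K$,
\[
\int wF\le\int(w-w(t,0))F\le C\Lip(w)\,\eps_km_kd,\qquad
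\int wF\le C\Lip(w)\,d^5m_k\eps_k^{-3}.
\]
As $m_k\le\eps_k$, the smaller of these bounds is at most $C\Lip(w)d^3$. Thus
\eqref{mean} holds with $K'$ in place of $K$ and
$\tau_k=O(\eps_km_k)=O(m_k^{1+1/N})$. Theorem \ref{main} now applies at each
point of the axis, with $v=0$.
\end{proof}

\section{Previewing the proof}\label{preview}

This section is informal and is not used later. By the quadrupole formula, a
body with relativistic internal motion radiates energy at the rate $(m/\eps)^2$.
This becomes comparable with $m$ when $m\approx\eps^2$, which is where the
theorem of \cite{EG} stops. Beyond this point the gravitational field has to be
included in the balance of momentum. We have to show that its energy is
positive, and that convergence away from $\gamma$ prevents it from escaping.
The difficulty is that this convergence has no rate. The difference $g_k-g$ can
be far larger than $m$, so we cannot expand around $g$.

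We compare $g_k$ instead with its own smoothing $\bar g$ at a scale $\la$. The
Einstein tensor of $\bar g$ is exactly conserved. Up to small errors it is the
sum of the matter tensor and of a quadratic expression in the part of $g_k$ with
wavelength below $\la$. In a suitable gauge the energy of this sum controls both
contributions. We decrease $\la$ until this energy first exceeds $\la^8$. Up to
that scale $\bar g$ still converges to $g$ in $C^2$. Away from $\gamma$, on the
other hand, the energy is $O(\la^N)$ for every $N$, simply because the $g_k$ are
bounded in $C^\infty$. Dividing by $\la^8$ we therefore obtain a nonzero measure
supported on $\gamma$. Since radiation cannot stay on a timelike curve, a
definite part of this measure is due to matter. This allows us to pass to a
finer scale at which the limit is conserved and still nonzero.

The quadratic expression is the effective energy-momentum tensor of Isaacson
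\cite{Isaacson}. Its positivity for weak limits of metrics with bounded first
derivatives was studied by Burnett \cite{Burnett}, by Green and Wald \cite{GreenW}
and by Huneau and Luk \cite{HL}. We need a quantitative form of it without such
bounds, and obtain it by the Fourier argument of compensated compactness
\cite{Tartar}. The gauge is a low regularity version of Ebin's slice
\cite{Ebin}. The last step, from a conserved measure to a geodesic, goes back to
Mathisson and Souriau; see \cite[Sec.~2]{GWe}.

\section{Kinematics}\label{kin}

From now on $C$ and $c$ denote positive constants which depend only on $K$ and
$v$, and $\de$ is small in terms of these constants. We fix numbers
$v<v_1<v_2<1$. We begin with the choice of gauge.

\begin{lemma}\label{gauge}
Let $g$ be a smooth metric on $\T$ with $\|g-\eta\|_*$ sufficiently small. There
is a smooth diffeomorphism $y=\mathrm{id}+Y$ of $\T$ such that
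\[
\Div(y_*g)=0,\qquad
\|Y\|_\infty+\|\pa Y\|_*+\|y_*g-\eta\|_*\le C\|g-\eta\|_* .
\]
If a sequence of such metrics converges to $g$ in $L^2(\T)$ and in
$C^\infty_{\rm loc}(V)$, $V$ open, then the diffeomorphisms converge to $y$
uniformly and in $C^\infty_{\rm loc}(V)$.
\end{lemma}
\begin{proof}
Put $P_{ib}=\eta_{bc}\pa_iY^c$, and let $(B^i_a)$ be the inverse of the Jacobian
matrix of $y$. By the Piola identity the condition $\Div(y_*g)=0$ is equivalent
to $\Div F=0$, where
\[
F_{ib}=\det(\pa y)\sum_aB^i_a\,\big(B^j_aB^l_b\,g_{jl}-\eta_{ab}\big).
\]
We have $F=-P-P^{\mathsf T}+N(g-\eta,P)$, with $N$ analytic near $0$ and
$N(q,P)=q+O(|q|^2+|P|^2)$. The operator which sends the covector $\eta Y$ to
$\Div(P+P^{\mathsf T})$ has the invertible symbol $-(|\xi|^2+\xi\otimes\xi)$.
For $Y$ of mean zero the equation therefore reads
\[
P=a(D)\,N(g-\eta,P),
\]
where $a$ is homogeneous of degree $0$ and the range of $a(D)$ consists of
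gradients. By Lemma \ref{dini}\,(i),\,(iii) the right hand side is a contraction
on the ball $\|P\|_*\le C\|g-\eta\|_*$. Its fixed point gives a bi-Lipschitz map
$y$, and the bound on $y_*g$ follows from Lemma \ref{dini}\,(i),\,(ii).

The multiplier $a(D)$ is also bounded on $L^5$. Hence two solutions satisfy
$\|P-P'\|_5\le C\|g-g'\|_5$, which gives the uniform convergence. Finally, the
difference quotients of $Y$ solve a linear system in divergence form whose
coefficients are uniformly close to constant strongly elliptic ones. The
interior $L^5$-estimate bounds $Y$ in $W^{2,5}_{\rm loc}\subseteq C^{1,1/5}$,
and Schauder estimates then bound all derivatives (see \cite{GM}). These bounds
involve only local $C^n$-norms of $g$, which proves the remaining assertions.
\end{proof}

It is convenient to clear denominators in the Einstein tensor. We put
\[
\nu(g)=-\det(g_{ab}),\qquad \fG(g)=\nu(g)^4\,G(g).
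\]
Then $\fG(g)$ is a \emph{polynomial} in $g$, $\pa g$ and $\pa^2g$. It has the
form
\begin{equation}\label{divform}
\fG(g)=\pa\big(A(g)\pa g\big)-Q(g)(\pa g,\pa g),
\end{equation}
where $A(g)$ is linear, $Q(g)$ is symmetric bilinear, and both are polynomial in
$g$. In particular $Lh=\pa(A(\eta)\pa h)$. For a one-form $X$ we define
\begin{equation}\label{K}
(\cK_gX)_{ab}=\nu^{-7/2}\nabla_a(\nu^{9/2}X_b)
=\nu\,\pa_aX_b+\tfrac92(\pa_a\nu)X_b-\nu\,\Gamma^c_{ab}X_c .
\end{equation}
The coefficients of $\cK_g$ are polynomials in $g$ and $\pa g$. For compactly
supported $X$ the contracted Bianchi identity becomes
\begin{equation}\label{bianchi}
\int\fG(g)\cdot\cK_gX=0 .
\end{equation}

Let $\cA=|D|^{-2}L$, a multiplier which is homogeneous of degree $0$. Then
$\int\cA h\cdot Lh=\||D|^{-1}Lh\|_2^2$. We shall test $Q$ against the constant
tensors
\[
e_0=dt^2,\qquad e_1=d\bx^2-v_2^2\,dt^2,
\]
both of which are positive on nonzero null vectors of $\eta$.

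\begin{lemma}[Positivity]\label{garding}
For $e\in\{e_0,e_1\}$ and every smooth symmetric tensor field $h$ on $\T$,
\[
c\|\pa h\|_2^2\le\int e\cdot Q(\eta)(\pa h,\pa h)
+C\int\cA h\cdot Lh+C\|\Div h\|_2^2 .
\]
\end{lemma}
\begin{proof}
By Plancherel's theorem it suffices to prove the corresponding inequality for
the symbols, on the compact set of pairs $(\xi,h)$ with $h$ real and
$|\xi|=|h|=1$. The last two terms are nonnegative. By compactness we need only
show that $e\cdot Q(\eta)(\xi\otimes h,\xi\otimes h)>0$ whenever both vanish.
Raising indices with $\eta$, this is the case when $\sum_a\xi_ah_{ab}=0$ and
\[
(\xi^c\xi_c)\,h_{ab}=\xi_a\omega_b+\xi_b\omega_a,\qquad
\omega_b:=\xi^ch_{cb}-\tfrac12\xi_b\tr_\eta h .
\]
The right hand side is orthogonal to $h$ in the Euclidean sense. Hence $\xi$ is
null and $\omega=0$. After a rotation, $\xi=(\xi_0,\xi_1,0,0)$. The equations
$\sum_a\xi_ah_{ab}=0$ and $\omega_b=0$ then give
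$4\xi_0h_{0b}=-\xi_b\tr_\eta h=-4\xi_1h_{1b}$. Since $h_{01}=h_{10}$, the trace
vanishes. So $h$ is a trace-free matrix in the directions $x^2,x^3$.

Consider the plane wave $\eta+\eps h\cos(\xi\cdot x)$, and let $q$ be its
transverse part as a function of the phase. Its scalar curvature vanishes, and
its Ricci tensor is
\[
-\Big(\tfrac12\big(\tr(q^{-1}q')\big)'+\tfrac14\tr\big((q^{-1}q')^2\big)\Big)\,
\xi\otimes\xi=O(\eps^2).
\]
We average \eqref{divform} over a period and compare the terms of order
$\eps^2$. This gives
$Q^{ab}(\eta)(\xi\otimes h,\xi\otimes h)=\frac14|h|^2\xi^a\xi^b$, and the claim
follows.
\end{proof}

We can now bring the sequence into a normal form. The main point is that the
field equations provide the $H^1$-control which was not assumed.

\begin{proposition}\label{normal}
Let the hypotheses of Theorem \ref{main} hold. After a fixed rescaling, changes
of coordinates depending on $k$, and a modification outside $Z(4)$, we may
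assume that $g_k$ and $g$ are smooth metrics on $\T$, and that the following
holds for large $k$, with $\fG_k=\fG(g_k)$.
\begin{itemize}
\item[\rm(N1)] $\|g_k-\eta\|_*\le C\de$, $\|g-\eta\|_{C^2}\le\de$, and
$\Div g_k=0$ on $Z(4)$.
\item[\rm(N2)] $|p|\le C\de$, and $\gamma\cap Z(4)$ is a graph $\bx=z(t)$ with
$\Lip(z)\le v_1$. The sequence $(g_k)$ concentrates on $\gamma$ in $Z(4)$. In
particular $m_k:=\int_{Z(2)}|\fG_k|>0$.
\item[\rm(N3)] $\int w|\fG_k|\le2K\int w\,\fG_k^{00}+O(m_k^{1+\theta})\Lip(w)$
for all Lipschitz $w\ge0$ supported in $Z(4)$.
\item[\rm(N4)] $g_k\to g$ in $H^1(\T)$, and $\fG_k\to0$ in $L^1(Z(4))$.
\end{itemize}
\end{proposition}
\begin{proof}
Choose $\psi\in C^\infty_c(Z(15/2))$ equal to $1$ on $Z(7)$. Replace $g$ by
$\eta+\psi(g(\rho\,\cdot)-\eta)$, and likewise $g_k$. On $Z(7)$ this is a
homothety, which changes only $C_*$ and $\tau_k$ in \eqref{mean}. As $\rho\to0$
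the new $g$ tends to $\eta$ in $C^\infty(\T)$, and $\|g_k-g\|_*\le C\de$ by
\eqref{product}. Fix a small $\rho$, and apply Lemma \ref{gauge} to each $g_k$
and to $g$, moving $\gamma$ and $p$ together with $g$. This gives (N1) and (N2)
on $Z(6)$, with $\|g-\eta\|_{C^2}$ as small as we wish.

The Jacobians and $\nu(g_k)$ differ from the identity by at most $C\de$. In the
new coordinates the integral $\int w(|\fG_k|-2K\fG_k^{00})$ is therefore at most
twice the left hand side of \eqref{mean} for the pullback of $w$. So
\eqref{mean} holds on $Z(6)$ for $\fG_k$, with $2K$ in place of $K$ and with
$C_*$, $\tau_k$ multiplied by constants. This proves (N3).

For (N4) put $E(V)=\int_V(|\pa g_k|^2+|\fG_k|)$. We claim that for concentric
balls $B_r\subseteq B_{2r}\subseteq Z(6)$ with $r\le1$,
\begin{equation}\label{cacc}
E(B_r)\le C\de E(B_{2r})+C'r^2,
\end{equation}
where $C'$ may depend on $\de$ and $C_*$ but not on $k$. Let $\chi$ be a cut-off
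for this pair of balls with $|\pa\chi|\le2/r$, so that $\|\pa\chi\|_2\le Cr$.
Put
\[
h=\chi(g_k-\eta),\qquad\omega=\cA h,\qquad R=E(B_{2r})+r^2 .
\]
Lemma \ref{dini}\,(iii),\,(iv) gives $\|\omega\|_\infty\le C\de$. Also
$\|\pa\omega\|_2^2\le C\|\pa h\|^2_2\le CR$ and $\|\Div h\|_2^2\le C\de R$. By
\eqref{divform},
\begin{align*}
\int\omega\cdot Lh=-\int\pa\omega\cdot A(\eta)\pa h
&\le-\int\pa(\chi\omega)\cdot A(g_k)\pa g_k+C\de R\\
&=\int\chi\omega\cdot\big(\fG_k+Q(g_k)(\pa g_k,\pa g_k)\big)+C\de R\le C\de R .
\end{align*}
We apply Lemma \ref{garding} with $e=e_0$ and \eqref{mean} with $w=\chi^2$, and
then use \eqref{divform} again:
\begin{align*}
cE(B_r)&\le\int\chi^2\big(Q^{00}(g_k)(\pa g_k,\pa g_k)+\fG_k^{00}\big)
+C\de R+C'r^2\\
&\le CrE(B_{2r})^{1/2}+C\de R+C'r^2 .
\end{align*}
Young's inequality now gives \eqref{cacc}.

We absorb the first term on the right of \eqref{cacc} in the usual way (cf.\
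\cite{Simon}). Let $E^*$ be the supremum of $r^{-2}E(B_r)$ over all balls as
above. It is finite because $g_k$ is smooth. Cover such a ball by a bounded
number of balls of radius $r/4$ with centers in it, and apply \eqref{cacc} to
these. This gives $E^*\le C\de E^*+CC'$, so $E^*$ is bounded uniformly in $k$.
The $r$-neighborhood of $\gamma$ in $Z(5)$ is covered by $O(1/r)$ balls of
radius $r$, so its energy is $O(r)$, uniformly in $k$. Together with (N2) this
shows that $g_k\to g$ in $H^1(Z(5))$ and $\fG_k\to0$ in $L^1(Z(5))$. Finally we
multiply $g_k-\eta$ and $g-\eta$ by a fixed function in $C_c^\infty(Z(5))$ which
equals $1$ on $Z(4)$.
\end{proof}

\section{Dynamics}\label{dyn}

In this section we assume (N1)--(N4) and prove Theorem \ref{main}. All
statements are for large $k$, and $o(\cdot)$ refers to $k\to\infty$. The symbol
$O(\la^\infty)$ means $O(\la^N)$ for every $N$, uniformly in $k$.

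Choose a smooth radial function $s$ on $\R^4$ with $0\le s\le1$, equal to $1$
for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$, such that $\sigma=(1-s^2)^{1/2}$ is
smooth. Put
\[
\la_i=2^{-i},\qquad S_i=s(\la_iD),\qquad H_i=\sigma(\la_iD).
\]
Then
\begin{equation}\label{SH}
S_i^2+H_i^2=1,\qquad(1-S_i)H_l=1-S_i\quad\text{for }l<i .
\end{equation}

We shall use Plancherel's theorem and Bernstein's inequalities in localized
form. If $a$ is a smooth symbol, the kernel of $a(\la_iD)$ and its derivatives
are $O(\la_i^\infty)$ at any distance from $0$ which is bounded below by a
constant times $i^{-2}$. To estimate $a(\la_iD)f$ on a set, up to
$O(\la_i^\infty)$, it therefore suffices to know $f$ on a neighborhood of that
width. This requires only that some Sobolev norm of $f$ on $\T$, of any order,
is bounded by a power of $\la_i^{-1}$. That will always be the case, since $g_k$
is bounded in $L^\infty\cap H^1$. In particular, by (N2),
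\begin{equation}\label{outside}
(1-S_i)g_k,\ H_ig_k=O(\la_i^\infty)\quad\text{in }
C^\infty_{\rm loc}(Z(4)\setminus\gamma).
\end{equation}

\begin{definition}
Let $a_i=2+1/i$ and
\[
E_i=\int_{Z(a_i)}\big(|\pa H_ig_k|^2+|\fG_k|\big).
\]
Fix $i_0\ge2$ such that $\|\pa H_ig\|^2_{L^2(\T)}<\la_i^8$ for all $i\ge i_0$.
The \emph{critical index} $j=j(k)$ is the least $i\ge i_0$ with $E_i>\la_i^8$.
We put $\mu=\la_j^8$.
\end{definition}

The critical index exists because $E_i\ge m_k>0$, and $j\to\infty$ by (N4). By
minimality, $m_k\le E_{j-1}\le2^8\mu$. For $0\le\kappa\le1$ we put
\[
Z_\kappa=Z(a_j+\kappa j^{-2})\subseteq Z(a_{j-1}).
\]
Unless a domain is indicated, norms in this section are taken over $Z_\kappa$,
and estimates hold for each fixed $\kappa<1$. We fix an integer $J$ such that
$2^{J-3}$ exceeds the degrees of the polynomials in \eqref{divform} and
\eqref{K}.

\begin{lemma}\label{smooth}
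Uniformly for $j-2J\le i\le8j/7$ we have $\|S_ig_k-g\|_{C^2}\to0$, and
\begin{equation}\label{tail}
\|\pa(1-S_i)g_k\|_2+\la_i^{-1}\|(1-S_i)g_k\|_2\le C\sqrt\mu,\qquad
\|\fG_k\|_1\le C\mu .
\end{equation}
\end{lemma}
\begin{proof}
The estimates \eqref{tail} follow from \eqref{SH} with $l=j-2J-1$, since
$E_l\le C\mu$. Next let $i_0+2\le l\le8j/7$ and $l'=\min(l-2,j-1)$. Then
$S_l-S_{l-1}=(S_l-S_{l-1})H_{l'}$ and $E_{l'}\le\la_{l'}^8\le C\la_l^7$. The
distance from $Z_\kappa$ to the complement of $Z(a_{l'})$ is at least
$(1-\kappa)l^{-2}$. Hence, for every $n$,
\begin{equation}\label{pieces}
\|\pa^n(S_l-S_{l-1})g_k\|_2=O(\la_l^{9/2-n}),\qquad
\|(S_l-S_{l-1})g_k\|_{C^2}=O(\la_l^{1/2}),
\end{equation}
uniformly in $k$. The last bound is summable in $l$. Since $S_lg_k\to S_lg$
smoothly for each fixed $l$, the convergence follows.
\end{proof}

For $j-J\le i\le8j/7$ we abbreviate $\la=\la_i$, $S=S_i$ and
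\[
\bar g=Sg_k,\qquad\go=S_{i-J}\,g_k,\qquad u=g_k-\go,\qquad\bar u=Su=\bar g-\go .
\]
Then $\mu\le\la^7$. By Lemma \ref{smooth} and (N1), $\bar g$ and $\go$ are
within $2\de$ of $\eta$ in $C^2$, and
\begin{equation}\label{ubounds}
\|\pa u\|_2+\|\pa\bar u\|_2\le C\sqrt\mu,\qquad
\|u\|_2+\|\bar u\|_2\le C\la\sqrt\mu .
\end{equation}
Let $\fG'$ be the linearization of $\fG$ at $\go$. By the choice of $J$,
\begin{equation}\label{band}
\text{$\fG(\go)$ and the coefficients of $\fG'$ and $\cK_{\go}$ have
frequencies $|\xi|\le1/(4\la)$.}
\end{equation}
For $h=u$ or $h=\bar u$ we write $\fG(\go+h)=\fG(\go)+\fG'h+R(h)$. By
\eqref{divform},
\begin{equation}\label{taylor}
\begin{aligned}
\fG'h&=\pa(A(\go)\pa h)+B_1\pa h+B_0h, & |B_0|+|B_1|&\le C\de,\\
R(h)&=-Q(\go+h)(\pa h,\pa h)+\pa R_1+R_0,\quad &
\|R_0\|_1+\|R_1\|_1&\le C\la\mu .
\end{aligned}
\end{equation}
The last bound follows from $|R_0|+|R_1|\le C|h|(|h|+|\pa h|)$ and
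\eqref{ubounds}.

\begin{lemma}\label{L2}
For $j-J\le i\le8j/7$ we have $\|\fG(S_ig_k)\|_2\le C\de\sqrt\mu$.
\end{lemma}
\begin{proof}
By \eqref{band} we have $S\fG(\go)=\fG(\go)$, and so
\[
\fG(\bar g)=S\fG_k+[\fG',S]u+R(\bar u)-SR(u).
\]
By \eqref{tail}, \eqref{taylor} and Bernstein's inequalities, the first and last
terms have $L^2$-norm at most $C\la^{-2}\mu$. The same holds for the third,
because
\[
|R(\bar u)|\le C(|\pa\bar u|^2+|\bar u||\pa^2\bar u|+|\bar u|^2),\qquad
\|\pa^n\bar u\|_2+\la^2\|\pa^n\bar u\|_\infty\le C\la^{1-n}\sqrt\mu
\]
for $n\le2$. Moreover $\la^{-2}\mu\le\la^{3/2}\sqrt\mu$.

Let $\Phi$ be the kernel of $S$. The operator $\pa[A(\go),S]$ has the kernel
$\pa_x\big((A(\go(x))-A(\go(x')))\Phi(x-x')\big)$. On $Z_\kappa\times Z_\kappa$
this is bounded by $C\de(|\Phi|+|x-x'||\pa\Phi|)$, evaluated at $x-x'$, which
has integral at most $C\de$. With \eqref{taylor} and \eqref{ubounds} we get
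$\|[\fG',S]u\|_2\le C\de\sqrt\mu$.
\end{proof}

\begin{definition}
The \emph{effective source} at the scale $\la_i$ is
\[
\Theta=\fG_k+Q(g_k)(\pa u,\pa u)-Q(\bar g)(\pa\bar u,\pa\bar u).
\]
A smooth tensor field depending on $k$ is called \emph{slow} if it is supported
in $Z_{1/2}$, and if it and each of its derivatives are bounded by some power of
$j$.
\end{definition}

By \eqref{tail}, \eqref{ubounds} and \eqref{outside},
\begin{equation}\label{Theta}
\|\Theta\|_1\le C\mu,\qquad
\Theta=o(\mu)\ \text{ locally uniformly on }Z(4)\setminus\gamma .
\end{equation}
The next result says that $\Theta$ represents the Einstein tensor of $\bar g$,
is almost conserved, and has positive gravitational part.

\begin{proposition}\label{eff}
Let $j\le i\le8j/7$, and let $\vphi$, $X$ and $\chi$ be slow, with
$0\le\chi\le1$.
\begin{itemize}
\item[(i)] Let $f$ be a function with frequencies $|\xi|\le1/(4\la)$, which is
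bounded in $C^1(Z_{1/2})$ and bounded on $\T$ by a power of $\la^{-1}$. Then
\[
\int f\vphi\cdot\fG(\bar g)=\int f\vphi\cdot\Theta+o(\mu).
\]
\item[(ii)] $\displaystyle\Big|\int\Theta\cdot\cK_{\go}X\Big|\le
C\de\sqrt\mu\,\|X\|_\infty\|\pa\bar u\|_{L^2(Z_{1/2})}+o(\mu)$.
\item[(iii)] For $e\in\{e_0,e_1\}$,
\[
\int\chi^2e\cdot(\Theta-\fG_k)\ge c\int\chi^2|\pa H_ig_k|^2-C\de\mu-o(\mu).
\]
\end{itemize}
The constants $c$ and $C$ do not depend on $X$ or $\chi$.
\end{proposition}
\begin{proof}
We use repeatedly that $j^N\la\to0$ for every $N$.

(i) We have $\fG(\bar g)-\fG_k=-\fG'(1-S)u+R(\bar u)-R(u)$. By \eqref{taylor}
the last two terms contribute $\int f\vphi\cdot(\Theta-\fG_k)+o(\mu)$. In the
first term we integrate by parts. By \eqref{band}, the adjoint of $\fG'$ applied
to $f\vphi$ is a sum of products of derivatives of $\vphi$ with functions of
frequencies at most $1/(2\la)$. These functions are bounded by powers of
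$\la^{-1}$. As $(1-S)u$ has frequencies at least $1/\la$, only the frequencies
$|\xi|\ge1/(2\la)$ of $\vphi$ contribute. Since $\vphi$ is slow, their
contribution is $O(\la^\infty)$.

(ii) By (i) and \eqref{band}, followed by the Bianchi identity \eqref{bianchi}
for $\bar g$,
\[
\int\Theta\cdot\cK_{\go}X=\int\fG(\bar g)\cdot(\cK_{\go}X-\cK_{\bar g}X)+o(\mu).
\]
The expression in parentheses is bounded by
$C|X||\pa\bar u|+C(|X|+|\pa X|)|\bar u|$. Now use Lemma \ref{L2} and
\eqref{ubounds}.

(iii) Put $h=\chi u$ and $\omega=\cA h$. Norms of $h$ and $\omega$ are taken
over $\T$. By \eqref{ubounds},
\[
\|\pa h-\chi\pa u\|_2=o(\sqrt\mu),\qquad\|\pa\omega\|_2\le C\sqrt\mu,\qquad
\|\omega\|_2\le C\la\sqrt\mu .
\]
By (N1) and Lemma \ref{dini}\,(i) we have $\|u\|_*\le C\de$. Parts (iii) and
(iv) of that lemma give $\|\omega\|_\infty\le C\|h\|_*\le C\de+o(1)$. Next,
\eqref{divform} implies
\[
\pa(A(g_k)\pa u)=\fG_k-\fG(\go)+Q(g_k)(\pa u,\pa u)+\pa F_1+F_0,
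\]
with $|F_1|\le C|u|$ and $|F_0|\le C(|u|+|\pa u|)$. We test this equation with
$\chi\omega$. The terms $F_0$ and $F_1$ contribute $o(\mu)$. So does
$\fG(\go)$, by Lemma \ref{L2} at the index $i-J$. Therefore
\begin{align*}
\int\omega\cdot Lh&\le-\int\pa(\chi\omega)\cdot A(g_k)\pa u+C\de\mu+o(\mu)\\
&\le C\|\omega\|_\infty\big(\|\fG_k\|_1+\|\pa u\|_2^2\big)+C\de\mu+o(\mu)
\le C\de\mu+o(\mu).
\end{align*}
By (N1), $\Div u=O(\la^\infty)$ on $\supp\chi$, so $\|\Div h\|_2^2=o(\mu)$. Both
bounds remain true for $H_ih$ in place of $h$, since $|\sigma|\le1$. By
\eqref{SH} and Lemma \ref{garding},
\begin{align*}
\int e\cdot\big(Q(\eta)(\pa h,\pa h)-Q(\eta)(\pa Sh,\pa Sh)\big)
&=\int e\cdot Q(\eta)(\pa H_ih,\pa H_ih)\\
&\ge c\|\pa H_ih\|_2^2-C\de\mu-o(\mu).
\end{align*}
The commutators of $\chi$ with $S$ and with $H_i$ have norm at most
$C\la\|\pa\chi\|_\infty$ on $L^2$. Up to errors $o(\sqrt\mu)$ in $L^2$ we may
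thus replace $\pa h$, $\pa Sh$ and $\pa H_ih$ by $\chi\pa u$, $\chi\pa\bar u$
and $\chi\pa H_iu=\chi\pa H_ig_k$. Finally, replacing $Q(\eta)$ by $Q(g_k)$ and
by $Q(\bar g)$ costs at most $C\de\mu$.
\end{proof}

So far the energy $E_j>\mu$ could be located near the ends of the cylinder, and
it could consist of radiation alone. We now exclude both possibilities. Fix
smooth cut-offs $\chi_0(t)$ and $\zeta(\bx)$ with values in $[0,1]$. We take
$\chi_0=1$ for $|t|\le1/2$, with support in $|t|<1$, and $\zeta=1$ for
$|\bx|\le3$, with support in $|\bx|<4$. Put $w=\chi_0^2\zeta^2$. By (N2), the
sets $Z_1\cap\{|\bx|\ge3\}$ lie in a fixed compact subset of
$Z(4)\setminus\gamma$.

\begin{proposition}\label{nondeg}
We have $\int w|\fG_k|\ge c\mu$. In particular, $c\mu\le m_k\le C\mu$.
\end{proposition}
\begin{proof}
We work at the index $i=j$. Choose a cut-off $\chi_1(t)$, equal to $1$ for
$|t|\le a_j$, such that $\chi=\chi_1\zeta$ is slow. By \eqref{outside} and (N2),
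\[
\mu<E_j\le\int\chi^2\big(|\pa H_jg_k|^2+|\fG_k|\big)+o(\mu).
\]
Since $m_k\le C\mu$, the error in (N3) is $o(\mu)$ for slow weights. Hence (N3)
and Proposition \ref{eff}\,(iii) give
\begin{equation}\label{wide}
\int\chi_1^2\zeta^2\,\Theta^{00}\ge c\mu .
\end{equation}

Let $\beta=\int\chi_1^2\,dt/\int\chi_0^2\,dt\in[1,6]$, and let $W(t)$ be the
compactly supported primitive of $\chi_1^2-\beta\chi_0^2$. The one-form
$X=W\zeta^2dt$ is slow and satisfies $\|X\|_{C^1}\le C$. For $|\bx|\le3$ the
tensor $\cK_{\go}X$ differs from $(\chi_1^2-\beta\chi_0^2)\,dt^2$ by at most
$C\de$. So Proposition \ref{eff}\,(ii) and \eqref{Theta} give
$|\int(\chi_1^2-\beta\chi_0^2)\zeta^2\Theta^{00}|\le C\de\mu$. With
\eqref{wide} we obtain
\begin{equation}\label{center}
\int w\,\Theta^{00}\ge c\mu .
\end{equation}

It suffices to prove the proposition along subsequences for which $\Theta/\mu$
converges weakly on $Z(2)$ to a measure $\cT$. By \eqref{Theta}, $\cT$ is
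supported on $\gamma$. By Proposition \ref{eff}\,(ii) and Lemma \ref{smooth},
$|\int\cK_gX\cdot d\cT|\le C\|X\|_\infty$ for all test forms $X$ on $Z(2)$. So
the divergence of $\nu(g)\cT$ is a measure, and Lemma \ref{curve}\,(i) shows
that
\[
\cT=\varrho(t)\,V\otimes V\,dt\ \text{ along }\gamma,\qquad V=(1,\dot z).
\]
By Proposition \ref{eff}\,(iii) and (N3), $\int\chi^2\,d\cT^{00}\ge-C\de$ for
every $\chi\in C_c^\infty(Z(2))$ with $0\le\chi\le1$. Hence the negative part
of $\varrho$ has integral at most $C\de$. By \eqref{center},
$\int w\varrho\,dt\ge c$. Since $-1\le e_1(V,V)\le v_1^2-v_2^2<0$, we conclude
that
\[
\int w\,e_1\cdot d\cT\le-c .
\]
On the other hand, Proposition \ref{eff}\,(iii) with $e=e_1$ gives
\[
\int w\,e_1\cdot\Theta\ge-C\int w|\fG_k|-C\de\mu-o(\mu).
\]
The last two inequalities prove the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $j+J\le i\le8j/7$ we have $\bar u=(S_i-S_{i-J})H_{j-1}g_k$, by \eqref{SH}.
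The symbols of the operators $S_i-S_{i-J}$ have boundedly overlapping supports.
Hence
\[
\sum_{j+J\le i\le8j/7}\|\pa(S_i-S_{i-J})g_k\|^2_{L^2(Z_{1/2})}
\le CE_{j-1}+o(\mu)\le C\mu .
\]
The number of terms tends to infinity. So we can choose $i=i(k)$ in this range
such that $\|\pa\bar u\|_{L^2(Z_{1/2})}=o(\sqrt\mu)$.

We form $\Theta$ at this index and pass to a subsequence for which $\Theta/\mu$
converges weakly on $Z(2)$ to a measure $\cT$. By \eqref{Theta} it is supported
on $\gamma$. It is not zero, because Proposition \ref{eff}\,(iii), (N3) and
Proposition \ref{nondeg} give
\[
\int w\,d\cT^{00}\ge\liminf\frac1{2K\mu}\int w|\fG_k|-C\de\ge c .
\]
By Proposition \ref{eff}\,(ii) and the choice of $i$, we now have
$\int\cK_gX\cdot d\cT=0$ for all test forms $X$ on $Z(2)$. In view of
\eqref{K}, the measure $\cS=\nu(g)^{-7/2}\cT$ satisfies
$\int\nabla_aY_b\,d\cS^{ab}=0$ for all test forms $Y$. By Lemma
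\ref{curve}\,(ii), $\gamma\cap Z(2)$ is a smooth timelike geodesic, and
\begin{equation}\label{limit}
\cS=M_0\,\dot\gamma\otimes\dot\gamma\,d\tau,
\end{equation}
where $\tau$ is proper time and $M_0>0$ is constant. Since $p\in Z(2)$, the
proof is complete.
\end{proof}

\section{Association}\label{assoc}

A generalized tensor field acquires a physical meaning through an associated
distribution, that is, through a weak limit of its representatives
\cite[Sec.~9]{GKSV}. For a point particle the Einstein tensors themselves tend
to zero, by (N4), so we have to divide by the mass. We also have to include the
energy and the stresses of the body's own field, and smoothing the metric does
this. We keep the normal form of Proposition \ref{normal}, in which
$m_k=\int_{Z(2)}|\fG_k|$.

\begin{theorem}
Under the hypotheses of Theorem \ref{main} there are a subsequence, a constant
$M_1>0$ and smoothings $\bar g_k=S_{i(k)}g_k$ such that
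\begin{itemize}
\item[(i)] $\bar g_k\to g$ in $C^2(Z(2))$, and
$\int_{Z(2)}|\pa(g_k-\bar g_k)|^2\le Cm_k$;
\item[(ii)] for every test field $\vphi$ on $Z(2)$,
\[
\frac1{m_k}\int\vphi_{ab}\,G^{ab}(\bar g_k)\,d\mathrm{vol}_g\ \longrightarrow\
M_1\int_\gamma\vphi(\dot\gamma,\dot\gamma)\,d\tau .
\]
\end{itemize}
\end{theorem}
\begin{proof}
Take $i(k)$ and the subsequence from the proof of Theorem \ref{main}. By
Proposition \ref{nondeg} we may assume that $\mu/m_k$ has a finite positive
limit. Then (i) follows from Lemma \ref{smooth}.

For (ii) choose $\psi\in C^\infty_c(Z(2))$ equal to $1$ on $\supp\vphi$, and put
$F=\psi\,\nu(\bar g_k)^{-4}\nu(g)^{1/2}$. The integral in question is
$\int F\vphi\cdot\fG(\bar g_k)$. By \eqref{pieces} and interpolation, $\bar g_k$
is bounded in $H^{17/4}_{\rm loc}(Z(2))$. So $F$ is bounded in $H^{17/4}(\T)$.
The function $f=S_{i-3}F$ is therefore bounded in $C^1$, tends uniformly to
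$\psi\,\nu(g)^{-7/2}$, and satisfies $\|F-f\|_2=O(\la^{17/4})=o(\sqrt\mu)$. By
Lemma \ref{L2} and Proposition \ref{eff}\,(i),
\[
\int F\vphi\cdot\fG(\bar g_k)=\int f\vphi\cdot\Theta+o(\mu).
\]
The claim now follows from \eqref{limit}.
\end{proof}

Thus the energy of the small scale gravitational field is bounded by the mass,
and the limiting source has no spin and no higher multipoles. The theorem
applies to the material bodies of Theorem \ref{matter}, and to the metrics
$g+f_k$ which extend the exteriors in Theorem \ref{holes}.

\appendix
\section{Functions of Dini mean oscillation}\label{appA}

The norm $\|\cdot\|_*$ is a variant of norms studied by Spanne \cite{Spanne} and
Peetre \cite{Peetre}. We take the supremum outside the integral in order to
avoid a logarithmic loss for the field of a small body, and therefore include
the proofs.

\begin{lemma}\label{dini}
For functions on $\T$ the following holds.
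\begin{itemize}
\item[(i)] The functions with $\|f\|_*<\infty$ form a Banach algebra, and
$\|\Phi*f\|_*\le\|\Phi\|_1\|f\|_*$.
\item[(ii)] If $y$ and $y^{-1}$ are $2$-Lipschitz, then
$\|f\circ y\|_*\le C\|f\|_*$.
\item[(iii)] If $a$ is smooth and homogeneous of degree $0$ on
$\R^4\setminus\{0\}$, and $a(0)=0$, then $\|a(D)f\|_*\le C_a\|f\|_*$.
\item[(iv)] If $0\le\chi\le1$ and $|\pa\chi|\le1/\ell$ with $\ell\le1$, then
$\|\chi f\|_*\le C(\|f\|_*+\ell^{-2}\|\chi f\|_2)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) follows from Fatou's lemma, from translation invariance, and from
\begin{equation}\label{product}
\osc(f_1f_2;x,r)\le\|f_1\|_\infty\osc(f_2;x,r)+\|f_2\|_\infty\osc(f_1;x,r).
\end{equation}

(ii) follows from $\osc(f\circ y;x,r)\le C\osc(f;y(x),2r)$.

(iii) Write $f_r$ for the mean of $f$ over $B_r(x)$. Summing over dyadic radii
gives
\begin{equation}\label{means}
|f_r-f_R|\le C\int_r^{2R}\osc(f;x,\rho)\,\frac{d\rho}\rho\qquad(r\le R).
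\end{equation}
The operator $a(D)$ annihilates constants and is bounded on $L^2$, and the
gradient of its kernel is $O(|x|^{-5})$. Split $f-f_{2r}$ into its parts inside
and outside $B_{2r}(x)$. We use the $L^2$-bound for the first part, and the
kernel bound together with \eqref{means} for the second. This gives
\[
\osc(a(D)f;x,r)\le C\osc(f;x,2r)+Cr\int_r^\infty\osc(f;x,\rho)\,\frac{d\rho}{\rho^2}.
\]
Integrating against $dr/r$ over $(0,1)$, and using $\osc\le\|f\|_\infty$ for
radii above $1$, we bound the second term of $\|a(D)f\|_*$. The supremum of
$a(D)f$ is then bounded by applying \eqref{means} to $a(D)f$ at Lebesgue points,
with $R=1/2$ and $r\to0$.

(iv) For $r\le\ell$ use \eqref{product} and $\osc(\chi;x,r)\le r/\ell$. For
$r\ge\ell$ use $\osc(\chi f;x,r)\le Cr^{-2}\|\chi f\|_2$.
\end{proof}

\begin{lemma}\label{shells}
Let $U\subseteq\{|\bx|<1\}$. Suppose that $|f|+|\bx||\pa f|\le b_l$ on the part
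of $U$ where $2^{-l-1}\le|\bx|\le2^{-l}$, for all $l\ge0$. Then
$\|f\|_{*,U}\le C\sum_lb_l$.
\end{lemma}
\begin{proof}
For $r\le|\bx|/2$ we have $\osc(f;x,r)\le Cr|\bx|^{-1}\sup_lb_l$. For
$r>|\bx|/2$ the ball $B_r(x)$ meets the $l$-th shell only if $2^{-l}\le6r$, and
then in a fraction at most $C(2^{-l}/r)^3$ of its volume. Hence
$\osc(f;x,r)\le C\sum_{2^{-l}\le6r}b_l(2^{-l}/r)^{3/2}$. Now integrate both
bounds against $dr/r$.
\end{proof}

\section{Measures supported on a curve}\label{appB}

For smooth curves the following lemma is classical, see \cite[Sec.~2]{GWe}. Let
$\gamma$ and $g$ be as in (N1) and (N2), and put $V=(1,\dot z)$. We identify
measures on $\gamma\cap Z(2)$ with measures on the interval $|t|<2$.

\begin{lemma}\label{curve}
Let $(\cS^{ab})$ be a symmetric matrix of Radon measures on $Z(2)$, supported on
$\gamma$.
\begin{itemize}
\item[(i)] If the distributions $\pa_a\cS^{ab}$ are measures, then
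$\cS=\varrho\,V\otimes V\,dt$ with $\varrho\in BV_{\rm loc}$.
\item[(ii)] If $\cS\ne0$ and $\int\nabla_aY_b\,d\cS^{ab}=0$ for all test forms
$Y$, then $\gamma\cap Z(2)$ is a smooth timelike geodesic, and
$\cS=M_0\,\dot\gamma\otimes\dot\gamma\,d\tau$ with a constant $M_0\neq0$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Test $\pa_a\cS^{ab}$ with $f(t)\zeta(\bx)$, where $\zeta=1$ near $\gamma$.
This shows that $\cS^{0b}=P^b\,dt$ with $P^b\in BV_{\rm loc}$. Next test with
$f(t)\zeta(\bx)(x^i-z_n^i(t))$, where $z_n$ are mollifications of $z$. These
functions tend to $0$ uniformly on $\gamma$, while $\dot z_n\to\dot z$ boundedly
and almost everywhere. In the limit we get $\cS^{ib}=\dot z^iP^b\,dt$ for
$i=1,2,3$. Thus $\cS^{ab}=V^aP^b\,dt$, and symmetry gives $P=P^0V$.

(ii) We have $\pa_a\cS^{ab}=-\Gamma^b_{ac}\cS^{ac}$, so (i) applies, and
\[
\dot P^b=-\Gamma^b_{ac}(t,z(t))\,V^aP^c .
\]
This equation is linear in $P$ with bounded coefficients. Hence $P$ is locally
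Lipschitz and vanishes nowhere. As $|P|\le2|P^0|$, the same is true of $P^0$.
Together with $\dot z^i=P^i/P^0$ we obtain a smooth system of ordinary
differential equations for $(z,P)$. So $\gamma$ is smooth and has the parallel
tangent field $P$. It is timelike because $|\dot z|\le v_1$ and
$|g-\eta|\le\de$. Therefore $P=M_0\dot\gamma$, and $V\,dt=\dot\gamma\,d\tau$
gives the formula for $\cS$.
\end{proof}

\end{document}
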